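\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\cH{\mathcal H}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Uniqueness and nondegeneracy for the fractional Lane--Emden problem in convex planar domains: all exponents, $s$ close to $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every bounded convex domain $\Omega\subset\R^2$ there is $s_0<1$ such that, for $s\in(s_0,1)$ and for every subcritical exponent $p$, the Dirichlet problem for $(-\Delta)^su=u^p$ in $\Omega$ has exactly one positive solution, which is nondegenerate. We assume no symmetry or regularity of the domain and no minimality of the solution. The main step is a description of all solutions as $p\to\infty$, uniform in $s$ up to the critical curve.
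\end{abstract}

\noindent\textsc{Keywords:} Fractional Laplacian, convex domains, uniqueness, nondegeneracy, blow-up analysis.

\medskip
\noindent\textsc{MSC2020:} 35R11, 35A02, 35B40, 35B44.

\section{Introduction and main results}

It is an old question how the shape of a bounded domain $\Omega\subset\R^N$ affects the number of solutions of the Lane--Emden problem
\begin{equation}\label{local}
-\Delta u=u^p,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $p>1$ is subcritical. There is exactly one solution in a ball \cite{GNN}, and there may be several in a dumb-bell \cite{Da}. Uniqueness has been conjectured for convex domains since the eighties \cite{Da,Ka}. In the plane it was proved for domains with two axes of symmetry \cite{Da,DGP}, for least-energy solutions \cite{Lin}, and for large $p$ \cite{DGIP}. The planar conjecture has now been settled in two preprints, by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} for smooth domains and by Bartolucci, Cosentino, Dutta and Thizy \cite[Theorem 1.1 and Corollary 1.5]{BCDT} in general.

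\begin{theoremA}
Let $\Omega\subset\R^2$ be a bounded convex domain and $p>1$. Then \eqref{local} has exactly one solution $u\in C^2(\Omega)\cap C(\overline\Omega)$, and $0$ is not a Dirichlet eigenvalue of $-\Delta-pu^{p-1}$.
\end{theoremA}

Here we consider the same question for the nonlocal problem
\begin{equation}\label{P}
(-\Delta)^su=u^p,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^2\setminus\Omega,
\end{equation}
where $s\in(0,1)$, the operator $(-\Delta)^s$ has symbol $|\xi|^{2s}$, and
\[
1<p<p_s:=\frac{1+s}{1-s}.
\]
In this range a least-energy solution exists, while for $p\ge p_s$ a convex domain carries no bounded solution \cite{FW12}. We call a solution $u$ \emph{nondegenerate} if
\begin{equation}\label{L}
(-\Delta)^s\phi=pu^{p-1}\phi\quad\text{in }\Omega,\qquad \phi=0\quad\text{in }\R^2\setminus\Omega
\end{equation}
has only the trivial weak solution.

The planar theory of \eqref{local} rests on nodal lines and winding numbers, for which no nonlocal substitute is known. Accordingly, much less has been proved for \eqref{P} and for its variant with a linear term. After the work of Frank, Lenzmann and Silvestre in the whole space \cite{FLS}, uniqueness was obtained in an interval \cite{FW23} and, for least-energy solutions, in balls \cite{DP,FW24}. Dieb, Ianni and Salda\~na \cite{DIS2} treated least-energy solutions of $(-\Delta)^su+\lambda u=u^p$, $\lambda>0$, in large symmetric domains. De Marchis, Ianni and Salda\~na \cite{DMIS} treated slightly subcritical exponents in symmetric domains. For smooth domains without symmetry, uniqueness is shown in \cite{DIS1} when $p$ is close to $1$. It is also shown there when $p$ is fixed, $s$ is close to $1$, and the local problem has a unique and nondegenerate solution.

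Our main result covers all exponents at once.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded convex domain. There is $s_0=s_0(\Omega)<1$ such that, for every $s\in(s_0,1)$ and every $p\in(1,p_s)$, problem \eqref{P} has exactly one solution, and it is nondegenerate. In particular, every solution is a least-energy solution and has Morse index one.
\end{theorem}

The point is that $s_0$ does not depend on $p$. Theorem A and \cite{DIS1} give a threshold $s_0(\Omega,p)$, which necessarily tends to $1$ as $p\to\infty$. This does not cover the interval $(1,p_s)$ for any single value of $s$. When $p$ is comparable with $(1-s)^{-1}$, problem \eqref{P} is in fact not a small perturbation of \eqref{local}, and it need not be nearly critical either. The next theorem describes this region. We write $x_\Omega$ for the unique critical point of the classical Robin function of $\Omega$.

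\begin{theorem}\label{conc}
Let $\Omega\subset\R^2$ be a bounded convex domain. Let $u_n$ be any solution of \eqref{P} with $s=s_n$ and $p=p_n<p_{s_n}$, where $p_n\to\infty$. Let $M_n=u_n(x_n)=\max u_n$ and $\eps_n^{-2s_n}=p_nM_n^{p_n-1}$. Then $x_n\to x_\Omega$, and the functions
\[
z\mapsto\big(u_n(x_n+\eps_nz)/M_n\big)^{p_n}
\]
converge locally uniformly to $(1+|z|^2/8)^{-2}$ and are bounded by $C(1+|z|)^{-7/2}$ in all of $\R^2$. Moreover, if $(1-s_n)p_n\to\kappa\in[0,2]$, then
\begin{equation}\label{height}
M_n\to\Big(1-\frac\kappa2\Big)^{-1/\kappa},
\end{equation}
where the limit is $\sqrt e$ for $\kappa=0$ and $+\infty$ for $\kappa=2$.
\end{theorem}

Formula \eqref{height} joins two regimes which have been studied separately: the finite peaks of height $\sqrt e$ of the local planar problem \cite{AG,DGIP}, and blow-up at the critical exponent. We assume no energy bound, and $p_n$ may approach $p_{s_n}$ at any rate.

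\medskip
Let us describe the proofs and their sources. We work throughout with the Green representation. Concentration at the boundary is ruled out as in \cite{FLN,RS}. A Pohozaev identity, used as in Kamburov and Sirakov \cite{KS}, then bounds $\int u^p$ in terms of $\max u$. The decay estimate follows the scheme of isolated simple blow-up points \cite{Li,JLX}.

The new difficulty is that, near the critical curve, the mass $\int u^p$ carried by a peak need not be comparable with $1/p$. It may be arbitrarily smaller, so there is no fixed quantum of mass with which to count peaks. We therefore analyse only the highest peak, out to the first radius at which the desired decay fails. A single local Pohozaev identity shows that this peak controls all the remaining mass and that its own decay is strictly better than required. The failure must then be caused by finitely many other peaks in equilibrium with it. This is impossible at small scales because peaks attract each other, and at the scale of the domain by the argument of Grossi and Takahashi \cite{GT}.

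Nondegeneracy for large $p$ comes from bilinear Pohozaev identities, in the spirit of \cite{GILY}. For bounded $p$ it comes from Theorem A, as in \cite{DIS1}. Uniqueness follows by continuation in $p$, as in \cite{Lin,DGP} and as suggested for the fractional problem in \cite{DIS2}.

Theorem \ref{main} falls short of the full fractional conjecture. The number $s_0$ is obtained by compactness and depends on $\Omega$, and we prove nothing for smaller $s$ or in dimension $N\ge3$.

\medskip
Section \ref{sec2} collects estimates that are uniform as $s\to1$. Theorem \ref{conc} is proved in Section \ref{sec3} and Theorem \ref{main} in Section \ref{sec4}.

\section{Notation and preliminary results}\label{sec2}

From now on $\Omega\subset\R^2$ is a bounded convex domain, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and $s\ge7/8$. We set
\[
\sigma:=1-s,\qquad \mu:=\frac2{p+1}-\sigma .
\]
The condition $p<p_s$ means $\mu>0$, and it gives $\sigma,\mu<2/p$. For a solution $u$ of \eqref{P} we write
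\[
f:=u^p,\qquad m:=\int_\Omega f,\qquad M:=\max u .
\]
Solutions are understood in the weak sense in $\cH^s_0(\Omega)=\{w\in H^s(\R^2):w=0\text{ in }\R^2\setminus\Omega\}$. They are bounded, since $p$ is subcritical (see \cite[Proposition 9.1]{RSV}). Constants $c,C>0$ may depend on $\Omega$ and on compact subsets that have been fixed, but not on $s$, $p$ or $u$.

\subsection{The Green function}

We use the basic potential theory of $(-\Delta)^s$, including the explicit kernels of discs and half-planes, as presented in \cite{BB}. The fundamental solution is $I(|x|)$, where
\[
I(r)=\frac{c_s}{2\sigma}\,r^{-2\sigma},\qquad c_s=\frac{2\Gamma(2-s)}{4^s\pi\Gamma(s)}\to\frac1{2\pi}\quad\text{as }s\to1 .
\]
We subtract a constant and put $F(r):=I(r)-I(1)$. Then $F(r)\to F_1(r):=\frac1{2\pi}\log\frac1r$ as $s\to1$, and
\begin{equation}\label{F}
F(r)-F(\rho)=\rho^{-2\sigma}F(r/\rho),\qquad |F(r)|\le C(1+r^{-1/2})|\log r| .
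\end{equation}
Let $G=G_s$ be the Green function of $\Omega$, extended by zero, and let
\[
H(x,y)=H_s(x,y):=F(|x-y|)-G(x,y).
\]
The corresponding objects for $-\Delta$ are $G_1$ and $H_1$. We also write $G$ for the integral operator, so that $u=Gf$ for every solution of \eqref{P}.

\begin{lemma}\label{green}
Let $\eta\in(0,1/2]$ and let $E\subset\Omega$ be compact.
\begin{itemize}
\item[(i)] $G(x,y)\le C_\eta\,\delta(x)^\eta|x-y|^{-2\sigma-2\eta}$ for $x,y\in\Omega$.
\item[(ii)] $H$ and $\nabla_xH$ are bounded on $E\times\Omega$, uniformly in $s$. Hence $|\nabla_xG(x,y)|\le C|x-y|^{-1-2\sigma}$ there.
\item[(iii)] As $s\to1$, we have $H_s\to H_1$ in $C^\infty_{\rm loc}(\Omega\times\Omega)$, and $G_s\to G_1$ in the operator norm of $L^\infty(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a half-plane $\Pi\supset\Omega$ with $\operatorname{dist}(x,\partial\Pi)=\delta(x)$. Comparison with its Green function gives
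\[
G(x,y)\le\frac{|x-y|^{-2\sigma}}{4^s\pi\Gamma(s)^2}\int_0^{\rho}\frac{t^{s-1}}{1+t}\,dt,\qquad
\rho=\frac{4\delta(x)\operatorname{dist}(y,\partial\Pi)}{|x-y|^2}.
\]
The integrand is at most $t^{\eta-1}$, which proves (i). In particular,
\begin{equation}\label{Hrough}
|H(x,y)|\le C\big(|x-y|^{-1}+|x-y|^{1/2}\big)\quad\text{in }\R^2\times\R^2 .
\end{equation}

For every $y\in\R^2$ the function $H(\cdot,y)$ is $s$-harmonic in $\Omega$. Thus, for $x\in\Omega$ and $r<\delta(x)$,
\[
H(x,y)=\frac{\sin\pi s}{\pi^2}\int_{|z|>r}\frac{r^{2s}\,H(x+z,y)}{|z|^2(|z|^2-r^2)^s}\,dz .
\]
Average this in $r$ against $\varphi\in C_c^\infty(0,r_0)$ with $\int\varphi=1$. For $\delta(x)>r_0$ we get $H(x,y)=\int\Phi_s(z)H(x+z,y)\,dz$, where
\[
\Phi_s(z)=\frac1{2\pi|z|}\int_0^1\varphi(t|z|)\,d\pi_s(t),\qquad d\pi_s=\frac{2\sin\pi s}{\pi}\,\frac{t^{2s}\,dt}{(1-t^2)^s}.
\]
The measures $\pi_s$ have bounded mass and converge to the Dirac mass at $1$. It follows that $|D^k\Phi_s(z)|\le C_k(1+|z|)^{-2-2s}$ and that $\Phi_s(z)\to\varphi(|z|)/(2\pi|z|)$. Together with \eqref{Hrough} this gives (ii).

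Using the formula in both variables, we bound all derivatives of $H_s$ on compact subsets of $\Omega\times\Omega$. Any limit $\widetilde H$ has the classical mean value property, so it is harmonic in $x$. By (i), $F_1(|x-y|)-\widetilde H(x,y)\to0$ as $x\to\partial\Omega$. Hence $\widetilde H=H_1$. The convergence of the operators follows from this, (i) and (ii).
\end{proof}

By Lemma \ref{green}, solutions of \eqref{P} and \eqref{L} belong to $C(\R^2)\cap C^1(\Omega)$.

\subsection{The Robin function}

Let $R(x):=H_1(x,x)$. For $P\in\Omega$ and $s\le1$ define
\[
k_{s,P}(x,y):=c_s+2\sigma H_s(x,y)+(x-P)\cdot\nabla_xH_s(x,y)+(y-P)\cdot\nabla_yH_s(x,y).
\]
Since $rF'(r)=-2\sigma F(r)-c_s$, we have for $x\ne y$
\begin{equation}\label{k}
k_{s,P}=-\big(2\sigma+(x-P)\cdot\nabla_x+(y-P)\cdot\nabla_y\big)G_s .
\end{equation}
The next lemma is known \cite{CF,GT}. We include the short arguments because $\Omega$ may have corners.

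\begin{lemma}\label{robin}
\begin{itemize}
\item[(i)] $R$ is convex and has exactly one critical point $x_\Omega$. Moreover $D^2R(x_\Omega)>0$.
\item[(ii)] $k_{1,P}>0$ in $\Omega\times\Omega$ for every $P\in\Omega$.
\item[(iii)] There are no distinct points $\xi_1,\dots,\xi_J\in\Omega$, $J\ge2$, and weights $\alpha_j>0$ such that
\begin{equation}\label{KR}
\alpha_j\nabla_xH_1(\xi_j,\xi_j)=\sum_{i\ne j}\alpha_i\nabla_xG_1(\xi_j,\xi_i)\quad\text{for all }j .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The Robin function of a bounded convex planar domain is convex \cite{CF}, and it tends to $+\infty$ at $\partial\Omega$. Let $x_\Omega$ be a critical point, and let $g(z)=x_\Omega+a_1(z+a_2z^2+a_3z^3+\cdots)$ map the unit disc conformally onto $\Omega$. From $2\pi R(g(z))=-\log\big((1-|z|^2)|g'(z)|\big)$ we see that $a_2=0$ and that the quadratic part of this function is $|z|^2-3\operatorname{Re}(a_3z^2)$.

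By convexity, $1+zg''/g'=1+6a_3z^2+\cdots$ has positive real part, so $|a_3|\le1/3$ by Carath\'eodory's inequality. Equality would force $g'=a_1/(1-\omega z^2)$ with $|\omega|=1$, and $\Omega$ would be a strip. Thus $D^2R(x_\Omega)>0$, and the critical point is unique.

(ii) By scaling and domain monotonicity, $G_1(P+t(x-P),P+t(y-P))$ is nonincreasing in $t\in(0,1]$. So $k_{1,P}\ge0$ by \eqref{k}. This kernel is harmonic in each variable and $k_{1,P}(P,P)=\frac1{2\pi}$. The strong maximum principle, applied twice, gives (ii).

(iii) Multiply \eqref{KR} by $\alpha_j(\xi_j-x_\Omega)$ and add. This gives
\[
0\le\frac12\sum_j\alpha_j^2(\xi_j-x_\Omega)\cdot\nabla R(\xi_j)=-\sum_{i<j}\alpha_i\alpha_jk_{1,x_\Omega}(\xi_i,\xi_j)<0 .\qedhere
\]
\end{proof}

\subsection{Estimates near the boundary}

\begin{lemma}\label{planes}
There is a compact set $K_0\subset\Omega$, depending only on $\Omega$, such that every solution satisfies $f\le C\int_{K_0}f$ in $\Omega\setminus K_0$.
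\end{lemma}

\begin{proof}
Fix $x_0\in\partial\Omega$. Choose coordinates in which $x_0=e_1$ and $e_1$ points along the inner bisector of the tangent cone at $x_0$. Then $\Omega\subset\{x_1>1\}$, and $x_0+te_1\in\Omega$ for small $t>0$. The inversion $y\mapsto y/|y|^2$ maps $\Omega$ onto a set $\Omega^*\subset B_{1/2}(e_1/2)$. The Kelvin transform $u^*(y)=|y|^{-2\sigma}u(y/|y|^2)$ belongs to $\cH_0^s(\Omega^*)$ and solves
\[
(-\Delta)^su^*=|y|^{-2(p+1)\mu}(u^*)^p\quad\text{in }\Omega^*,
\]
see \cite{FW12,RS}.

Let $\theta>0$ be small, depending only on $\Omega$ and $x_0$, and let $e$ be a unit vector with $|e-e_1|\le\theta$. Every $y\in\overline{\Omega^*}$ with $y\cdot e\ge1-\theta$ is close to $e_1$. For such $y$, the inversion maps the segment $y-te$, $0\le t\le2\theta$, to a curve which starts in $\overline\Omega$ near $x_0$ and has velocity close to $e_1$. By convexity of $\Omega$,
\begin{equation}\label{cone}
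y-te\in\Omega^*\quad\text{for }0<t\le2\theta .
\end{equation}
So, for $\lambda\ge1-\theta$, the reflection $y\mapsto y^\lambda$ in the line $\{y\cdot e=\lambda\}$ maps the cap $\Omega^*\cap\{y\cdot e>\lambda\}$ into $\Omega^*$. If $\theta$ is small, none of these lines is an axis of symmetry of $\Omega^*$.

In the cap we have $|y^\lambda|\le|y|$. Hence $w=u^*(y^\lambda)-u^*(y)$ satisfies $(-\Delta)^sw\ge q(y)w$ there, with $q$ bounded independently of $\lambda$. The method of moving planes, based on the small volume and strong maximum principles for antisymmetric supersolutions \cite{JW}, gives $w\ge0$ in the cap for all $\lambda\ge1-\theta$.

Now let $y\in\Omega^*$ with $|y-e_1|\le\theta/4$. We have shown that $u^*\ge u^*(y)$ on the sector
\[
\{y-te:\ \theta/2\le t\le\theta,\ |e|=1,\ |e-e_1|\le\theta/4\}.
\]
These sectors have a fixed area and, by \eqref{cone}, lie in a fixed compact subset of $\Omega^*$. Since $\sigma p<2$, the $p$-th power of the Kelvin factor is bounded above and below there. This proves the estimate near $x_0$. Finitely many such neighborhoods cover $\partial\Omega$.
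\end{proof}

From now on $s$ is close to $1$, depending only on $\Omega$.

\begin{lemma}\label{mass}
There is a compact set $K\subset\Omega$ such that every solution satisfies
\[
m^{p-1}\le C^p,\qquad M^{p-1}\ge c,\qquad u+f\le Cm\quad\text{in }\Omega\setminus K .
\]
If $p\ge2$, then also $u\le1/2$ and $f\le C2^{-p}m$ in $\Omega\setminus K$.
\end{lemma}

\begin{proof}
By Lemma \ref{planes}, $m\le C\int_{K_0}f$. By Lemma \ref{green}(iii), $G\ge c$ on $K_0\times K_0$. Hence $u\ge cm$ on $K_0$, so $m\ge|K_0|(cm)^p$. This is the first bound. The second follows from $M\le M^p\sup G1$.

Let $\delta(x)\le\frac12\operatorname{dist}(K_0,\partial\Omega)$. Splitting $Gf(x)$ into the integrals over $K_0$ and $\Omega\setminus K_0$, we get $u(x)\le Cm\,\delta(x)^{1/4}$ from Lemmas \ref{green}(i) and \ref{planes}. For $p\ge2$ the first bound gives $m\le C$. It remains to take $K=\{x\in\Omega:\delta(x)\ge\delta_0\}$ with $\delta_0$ small.
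\end{proof}

We fix a smooth open set $D$ with $K\subset D\Subset\Omega$.

\subsection{Pohozaev identities}

Let $A\Subset\Omega$ be a smooth open set with outer normal $\nu$. Write $f_1=f1_A$, $f_2=f-f_1$, and
\begin{equation}\label{h}
h:=u-I*f_1=Gf_2-\int\Big(H(\cdot,y)+\frac{c_s}{2\sigma}\Big)f_1(y)\,dy .
\end{equation}
By symmetry and homogeneity of $I$,
\[
\int f_1\nabla(I*f_1)=0,\qquad\int f_1\,(x-P)\cdot\nabla(I*f_1)=-\sigma\int f_1(u-h).
\]
Since $f\nabla u=\nabla u^{p+1}/(p+1)$, the divergence theorem gives
\begin{gather}
\int_Af\,\nabla h=\frac1{p+1}\int_{\partial A}u^{p+1}\nu,\label{trans}\\
\mu\int_Au^{p+1}+\int_Af\,\big(\sigma h+(x-P)\cdot\nabla h\big)=\frac1{p+1}\int_{\partial A}u^{p+1}(x-P)\cdot\nu .\label{dil}
\end{gather}

\begin{lemma}\label{global}
Every solution satisfies $\mu\int_\Omega u^{p+1}\le Cm^2$. If $p$ is large, depending only on $\Omega$, then also
\begin{equation}\label{mM}
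m\le C\mu M\le CM/p .
\end{equation}
\end{lemma}

\begin{proof}
Fix $P\in\Omega$ and take $A=D$ in \eqref{dil}. By \eqref{h} and Lemmas \ref{green} and \ref{mass},
\[
\mu\int_Du^{p+1}=\frac12\iint_{D\times D}k_{s,P}(x,y)f(x)f(y)+O\Big(m\sup_{\Omega\setminus K}f\Big).
\]
By Lemmas \ref{green}(iii) and \ref{robin}(ii), $c\le k_{s,P}\le C$ on $D\times D$. The first claim now follows from Lemma \ref{mass}. For large $p$ the error is $O(2^{-p}m^2)$ and $\int_Df\ge m/2$. Hence $m^2\le C\mu\int_Du^{p+1}\le C\mu Mm$.
\end{proof}

\section{A concentration result for large exponents}\label{sec3}

In this section $(s,p,u)=(s_n,p_n,u_n)$ is a sequence as in Theorem \ref{conc}, so that $\sigma\to0$. We omit the index, take $n$ large, and pass to subsequences when needed. By Lemma \ref{mass}, $\eps\to0$ and $x_n\in K$. We assume $x_n\to x_*$ and use $x_n$ as the origin of coordinates. Put
\[
V:=pu^{p-1},\qquad m_0:=M^p\eps^2=\frac Mp\,\eps^{2\sigma},\qquad\tilde f(z):=\frac{f(\eps z)}{M^p},\qquad\gamma:=\frac72 .
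\]
The identity $c_s|x-y|^{-2\sigma}=2\sigma(G+H)+c_s$ shows that
\begin{equation}\label{riesz}
|x-y|^{-2\sigma}\le C\big(\sigma G(x,y)+1\big)\quad\text{for }x\in D,\ y\in\Omega .
\end{equation}
Split $\nabla u=\nabla Gf$ into the integrals over $B_\rho(x)$ and its complement. By Lemma \ref{green}(ii) and \eqref{riesz},
\begin{equation}\label{grad}
\rho|\nabla u(x)|\le C\Big(\rho^{2s}\sup_{B_\rho(x)}f+\frac{u(x)}p+m\Big)\quad\text{for }x\in D,\ \rho>0 .
\end{equation}

\subsection{The highest peak}

\begin{lemma}\label{bubble}
We have $\tilde f\to e^U$ locally uniformly, where $U(z)=-2\log(1+|z|^2/8)$.
\end{lemma}

\begin{proof}
Let $W(z)=p\,(u(\eps z)/M-1)$, so that $W\le W(0)=0$ and $\tilde f=(1+W/p)^p$. By \eqref{mM} and \eqref{grad} with $\rho=\eps$, we have $|\nabla W|\le C$ whenever $\eps z\in D$. So $W$ converges locally uniformly to some function $U$, and $\tilde f\to e^U$. By \eqref{mM}, \eqref{riesz} and Lemma \ref{green}(ii),
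\[
\int|z|^{-2\sigma}\tilde f\le C,\qquad\nabla W(z)=-c_s\int\frac{z-z'}{|z-z'|^{2+2\sigma}}\tilde f(z')\,dz'+O(\eps).
\]
The first bound controls the tail of the second integral. In the limit, $-\Delta U=e^U$ in $\R^2$, $\int e^U<\infty$ and $U\le U(0)=0$. By the classification of Chen and Li \cite{CL}, $U$ is the stated function.
\end{proof}

Recall that $\int e^U=8\pi$. The next inequality lets us treat all values of $\kappa$ together.

\begin{lemma}\label{compare}
For $\eps\le r\le\operatorname{diam}\Omega$ we have $(\eps/r)^{2\sigma}\le C(\eps/r)^{\gamma/p}$.
\end{lemma}

\begin{proof}
This is trivial if $2\sigma p\ge\gamma$, so let $2\sigma p<\gamma$. Fix $L$ with $\frac1{2\pi}\int_{B_L}e^U>\frac{15}4$. From $M\ge\int_{B_{L\eps}}G(0,\cdot)f$, \eqref{F} and Lemma \ref{bubble},
\[
1+\frac Cp\ge\frac{15}4\,\frac{1-\eps^{2\sigma}}{2\sigma p}\ge\frac{15}4\,\frac{1-\eps^{\gamma/p}}\gamma .
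\]
The last step holds because $(1-\eps^\tau)/\tau$ decreases in $\tau$. Since $\gamma<15/4$, we get $\eps^{\gamma/p}\ge c$, and the claim follows.
\end{proof}

\subsection{Decay away from the highest peak}

Fix $L=10^4$, so that $e^{U(z)}<|z|^{-\gamma}$ for $|z|\ge L$.

\begin{proposition}\label{decay}
For $n$ large, $u(x)<M(\eps/|x|)^{\gamma/p}$ whenever $|x|\ge L\eps$.
\end{proposition}

\begin{proof}
Suppose that this fails along a subsequence. Let $\bar x$ be a point of least norm at which it fails, and put
\[
d:=|\bar x|,\qquad t:=\log\frac d\eps,\qquad\ell:=Me^{-\gamma t/p},\qquad Q:=m_0d^{-2\sigma}=\frac Mpe^{-2\sigma t}.
\]
Then $u(\bar x)\ge\ell$. By Lemmas \ref{bubble} and \ref{compare},
\begin{equation}\label{start}
t\to\infty,\qquad pQ\le C\ell,\qquad\tilde f(z)\le C(1+|z|)^{-\gamma}\quad\text{for }|z|\le e^t .
\end{equation}
Let $\rho=\vartheta d$, where $\vartheta\in(0,1/4)$ is fixed so that $B_{4\rho}\subset D$. Define $f_1$, $f_2$ and $h$ as in \eqref{h} with $A=B_\rho$. By \eqref{start} and dominated convergence,
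\[
m_1:=\int f_1=(8\pi+o(1))m_0,\qquad\int|x|f_1\le C\eps m_0 .
\]

\emph{Step 1. The highest peak controls the remaining mass.} We claim that
\begin{equation}\label{control}
\sigma h(0)\le C\frac Mpe^{-t},\qquad m+T\le CQ,\qquad\text{where }T:=\int|y|^{-2\sigma}f_2 .
\end{equation}
In $B_d\setminus B_\rho$ we have $d^{2s}f\le CQe^{-3t/2}$. Since also $m_1\le CQ$, Lemma \ref{green}(ii) gives
\begin{equation}\label{gradh}
d\,|\nabla h|\le C(Q+T)\quad\text{in }B_{2\rho}.
\end{equation}
By \eqref{riesz} and \eqref{mM}, the right-hand side is at most $CM/p$.

Use \eqref{dil} with $P=0$. The first term is at least $c\mu Mm_0$. The second equals $\sigma h(0)m_1+O(e^{-t}m_0M/p)$. The boundary term is $O(e^{-3t/2}m_0M/p)$. Therefore
\[
c\mu M+\sigma h(0)\le C\frac Mpe^{-t},
\]
which contains the first claim. By \eqref{h}, $\sigma h(0)=\sigma Gf_2(0)+O(m_0)$. Hence $\mu M+\sigma Gf_2(0)\le CQ$, and both terms on the left are nonnegative. Now \eqref{mM} gives $m\le CQ$, and then \eqref{riesz} gives $T\le CQ$.

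\medskip
\emph{Step 2. The decay is better than required.} We claim that
\begin{equation}\label{better}
u\le\ell\,e^{-t/(4p)}\quad\text{on }\partial B_{2\rho}.
\end{equation}
By \eqref{F}, \eqref{start}, \eqref{control} and \eqref{gradh},
\[
M=I(\eps)m_1+h(0)+O(M/p),\qquad u=I(d)m_1+h(0)+O(Q)\quad\text{on }\partial B_{2\rho}.
\]
Set $b=h(0)/M$ and $a=I(\eps)m_1/M+C/p$, with $C$ large. Then
\[
u\le M(ae^{-2\sigma t}+b)\quad\text{on }\partial B_{2\rho},\qquad a+b=1+O(1/p),\qquad2\sigma pa\to4 .
\]
If $b\le0$, then $a/(a+b)\ge1$, and Bernoulli's inequality gives
\[
ae^{-2\sigma t}+b\le(a+b)\exp\Big(-\frac{2\sigma at}{a+b}\Big).
\]
If $b>0$, then $a\le1+C/p$, and so $2\sigma p\ge4-o(1)$. In this case \eqref{control} gives $b\le Ce^{-t}$. Hence $b(e^{2\sigma t}-1)\le C\sigma te^{2\sigma t-t}\le C/p$, and
\[
ae^{-2\sigma t}+b\le(1+C/p)e^{-2\sigma t}.
\]
In both cases $u\le M(1+C/p)e^{-(4-o(1))t/p}$ on $\partial B_{2\rho}$. Since $t\to\infty$ and $4-\gamma=1/2$, this proves \eqref{better}.

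\medskip
\emph{Step 3. There are finitely many peaks at scale $d$.} We may assume $d\to d_*\ge0$. In the variable $z=x/d$ the domains converge to a set $\Omega_*$, which is $\R^2$ if $d_*=0$ and a dilated copy of $\Omega$ otherwise. Consider the measures $\omega_n:=m_0^{-1}d^2f(d\,\cdot)\,dz$. By \eqref{control},
\begin{equation}\label{tail}
\int(1+|z|)^{-2\sigma}\,d\omega_n\le C .
\end{equation}
So $\omega_n$ converges vaguely to a finite measure $\omega$, with $\omega(\{0\})=8\pi$. If $d_*>0$, then $m\le Cm_0$, and Lemma \ref{mass} shows that $\omega$ has compact support in $\Omega_*$.

We claim that there is $c_1\in(0,8\pi]$ such that $d^{2s}V(d\,\cdot)$ is locally bounded in $\Omega_*\setminus S$, where $S$ is the finite set
\[
S:=\{z:\omega(\{z\})\ge c_1\}.
\]
Suppose that $y/d\to z_*$ and $d^{2s}V(y)\to\infty$ along a subsequence of points $y$. Put $\eps'=V(y)^{-1/(2s)}$, so that $\eps\le\eps'=o(d)$. We may assume $V\le4V(y)$ in $B_{2\eps'}(y)$. Indeed, if this fails we replace $y$ by a point of that disc where $V>4V(y)$, which at least halves $\eps'$. The process stops because $V$ is bounded, and the total displacement is $o(d)$. By Lemma \ref{mass}, $y\in K$.

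Let $M'=u(y)$. By \eqref{start} and \eqref{control},
\[
M'=M(\eps/\eps')^{2s/(p-1)}\ge M(\eps/\eps')^{\gamma/p}\ge\ell\ge cpm .
\]
Thus \eqref{grad} gives $|\nabla u|\le CM'/(p\eps')$ in $B_{\eps'}(y)$, and so $f\ge c(M')^p$ there. By Lemma \ref{compare},
\[
\int_{B_{\eps'}(y)}f\ge c\,\frac{M'}p(\eps')^{2\sigma}\ge c\,\frac Mp\Big(\frac\eps{\eps'}\Big)^{\gamma/p}(\eps')^{2\sigma}\ge c_1m_0,
\]
where $c_1$ does not depend on $z_*$. Hence $z_*\in S$, as claimed.

\medskip
\emph{Step 4. The measure $\omega$ is carried by $S$, and $S$ has at least two points.} Fix a closed disc of radius $2r_0$ in $\Omega_*\setminus S$. Let $\mathcal B_r$ be the concentric disc of radius $r$, dilated by the factor $d$. For $r_0\le r<r'\le2r_0$, split $\nabla Gf$ into the integrals over $\mathcal B_{r'}$ and its complement. Using $f=Vu/p$ and Step 3 for the first, and \eqref{tail} for the second, we get
\[
\osc_{\mathcal B_r}u\le\frac Cp\sup_{\mathcal B_{r'}}u+\frac{CQ}{(r'-r)^2}.
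\]
Suppose that $u\le\ell$ at some point of $\mathcal B_{r_0}$. Since $pQ\le C\ell$, for large $p$ we obtain
\[
\osc_{\mathcal B_r}u\le\frac18\osc_{\mathcal B_{r'}}u+\frac{C\ell}{p(r'-r)^2}.
\]
Iteration along the radii $(2-2^{-i})r_0$ gives $\osc_{\mathcal B_{r_0}}u\le C\ell/p$.

By \eqref{better}, $p(u/\ell-1)\to-\infty$ on $\partial B_{2\rho}$. The set $\Omega_*\setminus S$ is connected, so chains of discs show that
\begin{equation}\label{low}
p\,\big(u(d\,\cdot)/\ell-1\big)\to-\infty\quad\text{locally uniformly in }\Omega_*\setminus S .
\end{equation}
On compact subsets of $\Omega_*\setminus S$ the density of $\omega_n$ is therefore at most $d^2\ell^p/m_0=e^{-3t/2}$. Hence
\[
\omega=\sum_{j=1}^J\alpha_j\delta_{z_j},\qquad S=\{z_1,\dots,z_J\},\qquad\alpha_j>0 .
\]
Outside $K$ we have $u\le Cm\le C\ell/p$, so $\bar x\in K$. By \eqref{low}, any limit of $\bar x/d$ belongs to $S$, and it has norm one. Since $0\in S$, we conclude that $J\ge2$.

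\medskip
\emph{Step 5. The peaks cannot be in equilibrium.} Apply \eqref{trans} to $A=B_{rd}(dz_j)$, with $r$ small and fixed. For this set,
\[
\nabla h(x)=-c_s\int_{\Omega\setminus A}\frac{x-y}{|x-y|^{2+2\sigma}}f(y)\,dy-\int_\Omega\nabla_xH(x,y)f(y)\,dy .
\]
Divide \eqref{trans} by $m_0Q/d$. By \eqref{low}, the boundary term becomes $O(e^{2\sigma t-3t/2})=o(1)$. We can pass to the limit in the term coming from the first integral, because the density of $\omega_n$ tends to zero uniformly near $\partial B_r(z_j)$ and \eqref{tail} controls the tail.

If $d_*=0$, the term containing $H$ is $O(dm/Q)=o(1)$. We obtain
\[
\sum_{i\ne j}\alpha_i\frac{z_j-z_i}{|z_j-z_i|^2}=0\quad\text{for all }j .
\]
Multiplying by $\alpha_jz_j$ and adding gives $\sum_{i<j}\alpha_i\alpha_j=0$, which is absurd. If $d_*>0$, Lemma \ref{green} lets us pass to the limit in the term containing $H$ as well. We obtain \eqref{KR} for the points $\xi_j=x_*+d_*z_j$, written in the original coordinates. This contradicts Lemma \ref{robin}(iii).
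\end{proof}

\subsection{The proof of Theorem \ref{conc}}

\begin{proof}[Proof of Theorem \ref{conc}]
Lemma \ref{bubble} and Proposition \ref{decay} give the convergence of $\tilde f$ and its global bound. In particular $m=(8\pi+o(1))m_0$, and $f/m$ converges to the Dirac mass at $x_*$.

Apply \eqref{trans} to a small disc $A$ of fixed radius centered at $x_n$. Outside $A$ we have $f\le Cm_0\eps^{3/2}$, and the boundary term is $O(m_0^2\eps^{3/2-2\sigma})$. Dividing by $m^2$ we find $\nabla_xH_1(x_*,x_*)=0$, that is, $x_*=x_\Omega$.

Finally, \eqref{F} gives $M=Gf(x_n)=F(\eps)m+O(M/p)$. Hence
\[
\frac{1-\eps^{2\sigma}}{2\sigma p}\to\frac14 .
\]
If $\kappa>0$, this says that $(pM^{p-1})^{-\sigma/s}=\eps^{2\sigma}\to1-\kappa/2$, and \eqref{height} follows because $p^\sigma\to1$. If $\kappa=0$, then $\eps^{2\sigma}\to1$ and $\frac1p\log\frac1\eps\to\frac14$, so $\log M\to\frac12$. All these limits are independent of the subsequence.
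\end{proof}

\section{Uniqueness and nondegeneracy}\label{sec4}

Let $\phi$ solve \eqref{L}. Testing \eqref{P} with $\phi$ and \eqref{L} with $u$ gives
\begin{equation}\label{orth}
\int_\Omega f\phi=0 .
\end{equation}

\subsection{Large exponents}

\begin{proposition}\label{large}
There is $p_0=p_0(\Omega)$ such that every solution of \eqref{P} with $p_0\le p<p_s$ is nondegenerate.
\end{proposition}

\begin{proof}
Otherwise there is a sequence as in Section \ref{sec3}, together with solutions $\phi$ of \eqref{L} with $\max|\phi|=1$. We keep the notation of that section and put $g=V\phi$, so that $\phi=Gg$. Let $A\subset D$ be a disc of fixed radius centered at the origin $x_n$. By Theorem \ref{conc}, $V(\eps z)\le C\eps^{-2s}(1+|z|)^{-13/4}$. Consequently,
\begin{equation}\label{sizes}
\frac fm+|g|\le C\eps^{5/4}\quad\text{outside }A,\qquad\int|g|\le C,\qquad\int|y|^2|g|\le C\eps^{5/4}.
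\end{equation}

\emph{Step 1. The moments of $g$ of order $0$ and $1$ are small.} For $Z(x)=e_1$, $e_2$ or $x$ we have
\[
\int_A\big(f\,Z\cdot\nabla\phi+g\,Z\cdot\nabla u\big)=\int_AZ\cdot\nabla(f\phi)=O(m\eps^{5/4}),
\]
by the divergence theorem, \eqref{orth} and \eqref{sizes}. Insert $\phi=Gg$ and $u=Gf$, and discard the parts of $f$ and $g$ outside $A$ by \eqref{sizes}. This gives
\[
\iint_{A\times A}\big(Z(x)\cdot\nabla_x+Z(y)\cdot\nabla_y\big)G(x,y)\,f(x)g(y)=O(m\eps^{5/4}).
\]
In the same way, \eqref{orth} gives $\iint_{A\times A}G(x,y)f(x)g(y)=O(m\eps^{5/4})$. Define
\[
\psi_0(y)=\frac1m\int_Ak_{s,x_n}(x,y)f(x)\,dx,\qquad\psi_i(y)=\frac1m\int_A(\partial_{x_i}+\partial_{y_i})H(x,y)f(x)\,dx\quad(i=1,2).
\]
By \eqref{k} and the translation invariance of $F(|x-y|)$, we have shown that
\[
\int_A\psi_jg=O(\eps^{5/4})\quad\text{for }j=0,1,2 .
\]
The functions $\psi_j$ are bounded in $C^2(A)$. By Lemma \ref{green}(iii), Theorem \ref{conc} and the symmetry of $H_1$, at the center of $A$ we have
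\[
\psi_0\to\frac1{2\pi},\qquad\psi_i\to\partial_iR(x_\Omega)=0,\qquad\partial_k\psi_i\to\frac12\partial_{ik}R(x_\Omega).
\]
So the $3\times3$ matrix with rows $(\psi_j(0),\nabla\psi_j(0))$ has a bounded inverse, by Lemma \ref{robin}(i). Taylor's formula and \eqref{sizes} now yield
\begin{equation}\label{moments}
\Big|\int_Ag\Big|+\Big|\int_Ayg\Big|\le C\eps^{5/4}.
\end{equation}

\emph{Step 2. Passage to the limit.} By Lemma \ref{green}(ii) and symmetry, $H(x,\cdot)$ is bounded in $C^1(A)$ uniformly for $x\in\Omega$. Also $|F(\eps+|x|)|\le C/\eps$. Hence \eqref{sizes} and \eqref{moments} give, uniformly in $x\in\Omega$,
\[
\phi(x)=\int_A\big(F(|x-y|)-F(\eps+|x|)\big)g(y)\,dy+o(1).
\]
With $\tilde g(z)=\eps^{2s}(g1_A)(\eps z)$ and \eqref{F}, this reads
\begin{equation}\label{rep}
\phi(\eps z)=(1+|z|)^{-2\sigma}\int F\Big(\frac{|z-z'|}{1+|z|}\Big)\tilde g(z')\,dz'+o(1).
\end{equation}
Since $|\tilde g(z')|\le C(1+|z'|)^{-13/4}$, the integral is bounded by a function $\varpi(z)$ which is independent of $n$ and tends to $0$ at infinity. Indeed, by \eqref{F} the region $|z-z'|\le|z|/2$ contributes $O(|z|^{-5/4})$, and dominated convergence applies to the rest. Therefore $|\phi(\eps\,\cdot)|$ attains its maximum in a fixed disc.

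By Lemma \ref{green}(ii), the functions $\phi(\eps\,\cdot)$ are locally uniformly Lipschitz. So they converge locally uniformly to some $\Phi\not\equiv0$, and $\tilde g\to e^U\Phi$. From \eqref{moments} we get $\int e^U\Phi=0$ and $\int ze^U\Phi=0$. Then \eqref{rep} shows that
\[
-\Delta\Phi=e^U\Phi\quad\text{in }\R^2,\qquad|\Phi|\le\varpi .
\]
The bounded solutions of this equation are \cite{BP}
\[
\Phi(z)=a_0\frac{8-|z|^2}{8+|z|^2}+\frac{a\cdot z}{8+|z|^2},\qquad a_0\in\R,\ a\in\R^2 .
\]
Decay at infinity forces $a_0=0$, and $\int ze^U\Phi=0$ forces $a=0$. This is a contradiction.
\end{proof}

\subsection{Bounded exponents}

\begin{proposition}\label{bounded}
Let $p_0>1$. If $s$ is close to $1$, depending on $\Omega$ and $p_0$, then all solutions of \eqref{P} with $1<p\le p_0$ are nondegenerate, and there is only one solution for $p=2$.
\end{proposition}

\begin{proof}
Consider a sequence of solutions with $s\to1$ and $p\to p_*\in[1,p_0]$, $p\le p_0$. In this proof constants may depend on $p_0$. Let $q=2p_0$. By Lemma \ref{green}(i) with $\eta$ small, $G(x,\cdot)$ is bounded in $L^q(\Omega)$. H\"older's inequality gives $M\le Cm^{1-1/q}M^{p/q}$. Raising this to the power $p-1$ and using Lemma \ref{mass}, we get
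\[
c\le\Lambda:=M^{p-1}\le C .
\]
The function $v=u/M$ satisfies $v=\Lambda Gv^p$. The operator $G_1:L^\infty(\Omega)\to C(\overline\Omega)$ is compact. So, by Lemma \ref{green}(iii), along a subsequence $\Lambda\to\Lambda_*$ and $v\to v_*$ uniformly, where $v_*=\Lambda_*G_1v_*^{p_*}>0$.

Suppose that these solutions are degenerate, and let $\phi$ solve \eqref{L} with $\max|\phi|=1$. In the same way $\phi\to\phi_*\not\equiv0$ uniformly, and by \eqref{orth}
\[
\phi_*=p_*\Lambda_*G_1(v_*^{p_*-1}\phi_*),\qquad\int_\Omega v_*^{p_*}\phi_*=0 .
\]
If $p_*>1$, this contradicts Theorem A. If $p_*=1$, then $v_*$ and $\phi_*$ are orthogonal first eigenfunctions of $-\Delta$, which is impossible.

Finally, suppose that $u\ne\tilde u$ solve \eqref{P} with $p=2$ along a sequence $s\to1$. By the above and Theorem A, both converge uniformly to the solution $u_*$ of \eqref{local}. The function $w=(u-\tilde u)/\max|u-\tilde u|$ satisfies $w=G((u+\tilde u)w)$. Along a subsequence it converges to a nontrivial solution of $w_*=G_1(2u_*w_*)$, again contradicting Theorem A.
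\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p_0$ from Proposition \ref{large}. Choose $s_0$ so that Proposition \ref{bounded} and the estimates of Section \ref{sec2} hold for $s>s_0$, and fix such an $s$. Then every solution with $p\in(1,p_s)$ is nondegenerate.

The solutions are the nontrivial zeros of
\[
\Psi(p,u)=u-G\big((u^+)^p\big),\qquad u\in\cH^s_0(\Omega).
\]
The maps $\Psi$ and $\partial_u\Psi$ are continuous, and $\partial_u\Psi$ is a compact perturbation of the identity. By nondegeneracy it is invertible at every solution.

Let $p$ vary in a compact subset of $(1,p_s)$. By Lemmas \ref{mass} and \ref{global}, the energies $\int|(-\Delta)^{s/2}u|^2=\int u^{p+1}$ are bounded. By the Sobolev inequality they are bounded away from zero. The compactness of the subcritical embeddings shows that the set of pairs $(p,u)$ is compact. By the implicit function theorem, the number of solutions is finite and locally constant in $p$. It equals one for $p=2$, hence for all $p\in(1,p_s)$.

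The unique solution is the least-energy one. It minimizes the energy on the Nehari manifold, which has codimension one, and the second variation is negative in the direction $u$. So its Morse index is one.
\end{proof}

\begin{remark}
Theorem A is used only in Proposition \ref{bounded}. Theorem \ref{conc} and Proposition \ref{large} do not depend on \cite{BCDT,CLPZZ}.
\end{remark}

\end{document}
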